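\documentclass[aps,prb,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\numberwithin{equation}{section}
\newcommand{\LHx}{\mathrm{LiHo}_x\mathrm{Y}_{1-x}\mathrm{F}_4}

\begin{document}
\title{Direct Measurement of the Random Field Distribution in $\LHx$ at Any Concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transverse magnetic field turns the diluted dipolar magnet $\LHx$ into a realization of the random field Ising model. The existing proposal for measuring the random field directly is limited to extreme dilution and to three shells of Ho pairs, because elsewhere the field is hidden by dipolar broadening. In this paper we remove both limits. We show that a spectral hole burnt in the polarized crystal, and read after the transverse field is reversed, takes the shape of the full distribution of the random field. This holds for every $0<x<1$, provided the excited ions outlive the reversal. The dipolar broadening cancels ion by ion, by a symmetry of the full electro-nuclear Hamiltonian. Keeping the dipolar coupling to first order and the applied field to all orders, we prove that the neighbors of the excited ions add only a background that is stretched-exponentially small in the time domain. We also show that the Fourier transform of the distribution decays at a rate exactly proportional to $\min(x,1-x)$, and that its zeros determine the effective field of every Ho pair.
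\end{abstract}
\maketitle

\section{Introduction}

The random field Ising model (RFIM) describes how order competes with disorder that couples directly to the order parameter.\cite{ImryMa} Its basic input is the distribution of the local field. In experimental realizations, beginning with the dilute antiferromagnets,\cite{FishmanAharony} this distribution is usually taken from theory, and only its collective effects are observed.

In $\LHx$ the random field is generated by an applied transverse field acting together with the offdiagonal dipolar terms.\cite{SchechterLaflorencie,Tabei2006,Schechter2008} The theory of this mechanism is well developed. Tabei {\it et al.}\cite{Tabei2006,Tabei2008} obtained the random field to first order in the dipolar coupling and to all orders in the applied field. The second order in the coupling was treated by Chin and Eastham\cite{Chin} at zero field, and by Dollberg and Schechter\cite{Dollberg} at arbitrary transverse field, with emphasis on the pure crystal. The experimental evidence comes from bulk properties, such as the critical behavior at $x=0.44$.\cite{Silevitch} The bulk susceptibility of dilute samples has also been analyzed in terms of Ho pairs.\cite{Gannarelli}

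A direct measurement is harder, since each spin feels the random field together with the random Ising interaction with all other spins. Pollack and Schechter\cite{PS} proposed to separate the two at $x\ll1$, where close Ho pairs are nearly isolated. They diagonalized the two-ion Hamiltonian, found effective fields that are almost linear in the transverse field up to $1.2$~T, and predicted shifted susceptibility peaks at $x=0.005$. A peak is visible only if its shift exceeds the dipolar broadening. This restricts the method to the first, third and fourth neighbor shells, and it excludes the concentrations at which the RFIM is studied. We know of no later scheme without these restrictions.

In this paper we give a protocol that measures the entire distribution at any $0<x<1$. Ions of the polarized crystal are excited at a known frequency, the transverse field is reversed, and the new frequencies of the same ions are read. The reversal changes the sign of the random field and leaves the Ising interaction unchanged, so dipolar broadening no longer limits the resolution. Our main result is Eq.~(\ref{eq:main}), with the error bound (\ref{eq:bound}). We also derive properties of the distribution that the measurement can test, among them the decay law (\ref{eq:decay}).

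Marking a class of ions and then changing a field is an established technique. It underlies electric field effects in spin echoes,\cite{Mims} and Stark spectroscopy by hole burning and stimulated echoes.\cite{Kador,Gygax} In molecular magnets, hole digging has been used to study dipolar fields\cite{Wernsdorfer} and internal transverse fields.\cite{delBarco} (The holes burnt in the low frequency susceptibility of $\LHx$ concern collective modes,\cite{Ghosh} and are a different phenomenon.) What we add is the use of field reversal to isolate the dipolar random field, and the control of the signal in a dense magnet, where every marked ion detunes its neighbors.

Section~\ref{sec:model} introduces the Hamiltonian and its symmetry. Section~\ref{sec:fields} treats the distribution of the random field, and Sec.~\ref{sec:measure} its measurement. We conclude in Sec.~\ref{sec:conclusions}. The decay law is proved in App.~\ref{app:decay}, and the error bound in App.~\ref{app:background}. We set $\hbar=k_B=1$.

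\section{$\LHx$}
\label{sec:model}

The rare earth sites form two translates of a body centered tetragonal Bravais lattice $\mathcal L$, with $a=5.175$~\AA, $c=10.75$~\AA\ and total density $n_0=4/(a^2c)$. A twofold axis along $z$ passes through every site. We write $n_i=1$ for Ho and $n_i=0$ for Y, and take the $n_i$ to be independent with mean $x$. The Hamiltonian is
\begin{equation}
\begin{aligned}
H={}&\sum_i n_i\left[H_{CF}(\bm J_i)+A_J\bm I_i\cdot\bm J_i-g_L\mu_B\bm B\cdot\bm J_i\right]\\
&+\sum_{i<j}n_in_j\,\bm J_i\cdot V(\bm r_{ij})\,\bm J_j ,
\end{aligned}
\label{eq:H}
\end{equation}
where $J=8$, $I=7/2$, $g_L=5/4$, and
\begin{equation}
V^{\alpha\beta}(\bm r)=D\,\frac{r^2\delta^{\alpha\beta}-3r^\alpha r^\beta}{r^5},\quad
D=\frac{\mu_0(g_L\mu_B)^2}{4\pi}.
\end{equation}
The crystal field $H_{CF}$ changes $J^z$ only by $0$ or $\pm4$. Its ground doublet $|\!\uparrow\rangle$, $|\!\downarrow\rangle$ has $\langle J^z\rangle=\pm5.5$, and the next level $\Gamma_2$ lies at $\Omega_0=10.8$~K. The hyperfine term splits the doublet into levels $215$~mK apart. All numerical values below follow by arithmetic from the parameters quoted in Ref.~\onlinecite{PS}.

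Write $\bm B=(\bm B^\perp,B^z)$, and multiply the elements $V^{zx}=V^{xz}$ and $V^{zy}=V^{yz}$ by a bookkeeping parameter $\lambda$. The rotation $\mathcal R=\exp[i\pi\sum_in_i(J_i^z+I_i^z)]$ reverses the transverse components of all electronic and nuclear moments. It preserves $H_{CF}$, the hyperfine term, and all dipolar terms without $\lambda$. Hence, at fixed $B^z$ and for every arrangement of the ions,
\begin{equation}
\mathcal R\,H(\bm B^\perp,\lambda)\,\mathcal R^\dagger=H(-\bm B^\perp,-\lambda).
\label{eq:sym}
\end{equation}
This identity is exact, and isotropic superexchange would not affect it. Combined with time reversal, it gives the known statement that at $B^z=0$ the Ising symmetry is broken only when both $\bm B^\perp$ and $\lambda$ are nonzero.\cite{SchechterLaflorencie}

We consider a crystal polarized by $B^z$ at low temperature. Each ion is then in its single-ion ground state $|g\rangle$, which evolves from $|\!\uparrow,-\frac72\rangle$. We use one excited state $|e\rangle$, for definiteness the one that evolves from $|\!\downarrow,-\frac72\rangle$. Both are exact, nondegenerate eigenstates of the bracket in Eq.~(\ref{eq:H}). Define
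\begin{equation}
\bm S=\langle g|\bm J|g\rangle,\qquad \bm d=\langle e|\bm J|e\rangle-\bm S .
\end{equation}
By Eq.~(\ref{eq:sym}) for one ion, reversing $\bm B^\perp$ reverses $\bm S^\perp$ and $\bm d^\perp$. It preserves $S^z$, $d^z$ and the transition energy $\epsilon_0$.

Next we write $n_i\bm J_i=x\bm S+\delta\bm J_i$ in the dipolar term. The part linear in $\delta\bm J_i$ is a mean field. In the bulk of an ellipsoid with a principal axis along $z$ it is uniform, and it transforms like the applied field under the reversal. We include it in $\bm B$ from now on.

The remaining interaction is $\sum_{i<j}\delta\bm J_i\cdot V\delta\bm J_j$. Let $\sigma_i=1$ if site $i$ holds an ion in $|e\rangle$, and $\sigma_i=0$ otherwise. The expectation value of $\delta\bm J_i$ is $(n_i-x)\bm S+\sigma_i\bm d$. To first order in $V$, and to all orders in $\bm B$ and $A_J$, the energy of a configuration is therefore
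\begin{equation}
\begin{aligned}
E&=E_0+\sum_i\epsilon_i\sigma_i+\sum_{i<j}U_{ij}\sigma_i\sigma_j,\\
\epsilon_i&=\epsilon_0+\sum_{j\ne i}(n_j-x)\,u(\bm r_{ij}),
\end{aligned}
\label{eq:model}
\end{equation}
with $u(\bm r)=\bm d\cdot V(\bm r)\bm S$ and $U_{ij}=\bm d\cdot V(\bm r_{ij})\bm d$. The terms in $\epsilon_i$ are independent and centered, with summable variances, so the sum can be extended to the infinite lattice. Equation~(\ref{eq:model}) omits the transfer of an excitation between ions, to which we return in Sec.~\ref{sec:conditions}.

\section{Random Effective Fields at Arbitrary Concentration}
\label{sec:fields}

The transverse field induces a moment $\bm m=g_L\mu_B\bm S^\perp$ on each ion. The effective longitudinal field is the $z$ component of the dipolar field of these moments,\cite{Tabei2006,Tabei2008}
\begin{equation}
b_i=\sum_{j\ne i}(n_j-x)\,k(\bm r_{ij}),\quad
k(\bm r)=\frac{\mu_0}{4\pi}\frac{3r^z\,\bm r\cdot\bm m}{r^5}.
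\label{eq:b}
\end{equation}
Here $k(\bm r)$ is the effective field of an isolated pair. The twofold axis matches each site with one of opposite $k$, so subtracting $x$ only fixes the order of summation. The applied field, including $B^z$, enters only through $\bm m$.

At small fields $\bm m=(g_L\mu_B)^2\chi\bm B^\perp$, with $\chi\simeq1.47\times2\eta/\Omega_0=1.53$~K$^{-1}$. Here $\eta=|\langle\Gamma_2|J^x|\!\uparrow\rangle|^2=5.62$, and the factor $1.47$ accounts for the higher levels.\cite{PS} For a field along the $a$ axis, the nearest neighbor at $(a/2,0,c/4)$ then has $k_1=0.043B^\perp$. The two-ion diagonalization of Ref.~\onlinecite{PS} gives $0.044B^\perp$.

Let $P(b)$ be the distribution of $b_i$, and $\phi(s)=\overline{e^{isb_i}}$ its Fourier transform, where the bar denotes the disorder average. As in the statistical theory of line shapes,\cite{Stoneham,Walstedt,Feldman} $\phi$ is a product over sites. Two sites with fields $\pm k$ contribute $|1-x+xe^{isk}|^2$, so that
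\begin{equation}
\phi(s)=\prod_{k(\bm r)>0}\left[1-4x(1-x)\sin^2\frac{sk(\bm r)}{2}\right].
\label{eq:phi}
\end{equation}
Thus $\phi\ge0$, and $P$ is even. Moreover, at given $\bm m$ the distribution depends only on $\tilde x=\min(x,1-x)$, reflecting the exchange of ions and vacancies used in Ref.~\onlinecite{Schechter2008}.

Let $\kappa=\mu_0|\bm m|/4\pi$. We prove in App.~\ref{app:decay} that, for $x\ne\frac12$ and $\kappa|s|\ge a^3$,
\begin{equation}
\begin{gathered}
\bigl|\ln\phi(s)+\Gamma|s|\bigr|\le\frac{C\tilde x}{1-2\tilde x}\left(\frac{\kappa|s|}{a^3}\right)^{3/4},\\
\Gamma=\tfrac13\,\mu_0n_0|\bm m|\min(x,1-x).
\end{gathered}
\label{eq:decay}
\end{equation}
Throughout, $C$ and $c_0$ denote positive constants that depend only on the lattice. At $x=\frac12$ each factor in Eq.~(\ref{eq:phi}) is at its minimum over $x$, so $\phi$ decays faster than $e^{-\Gamma'|s|}$ for every $\Gamma'<\Gamma$. It follows that $P$ is a smooth density for all $0<x<1$.

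For $x\to0$, Eq.~(\ref{eq:decay}) reproduces the familiar Lorentzian limit of dilute dipoles,\cite{Stoneham,Walstedt} with half width $\Gamma$. Its new content is that the dilute formula for the asymptotic rate has no corrections at any $x<\frac12$. In this whole range $\Gamma=\mu_0M^\perp/3$, where $M^\perp=xn_0|\bm m|$ is the measurable transverse magnetization. At small fields $\Gamma\simeq0.087\,\tilde xB^\perp$.

The distribution also retains the effective field of every pair. Since $\sum k^2<\infty$, the product (\ref{eq:phi}) converges uniformly on compact sets of complex $s$. It is an entire function whose zeros are those of its factors,
\begin{equation}
s=\frac{(2p+1)\pi\pm i\ln[(1-\tilde x)/\tilde x]}{k(\bm r)},\qquad p\in\mathbb Z .
\label{eq:zeros}
\end{equation}
The zeros closest to the origin belong to the largest $k$. Their real parts give this $k$, their arguments give $\tilde x$, and their multiplicity gives the number of sites with this $k$. Dividing out these factors and repeating yields all the nonzero pair fields in decreasing order. Finite precision will limit how many can be extracted. The most favorable case is $x=\frac12$, where $\phi=\prod\cos^2(sk/2)$ and all the zeros are real.

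At intermediate $x$ the distribution is neither Lorentzian nor Gaussian. For a field along the $a$ axis, the nearest neighbors contribute $0$ with probability $1-2x(1-x)$, and $\pm k_1$ with probability $x(1-x)$ each. So $P$ consists of three shifted copies of the distribution due to all other sites. Summing $k^2$ over those sites up to $9$~\AA\ and integrating beyond, we estimate the rms width of each copy as $0.54\sqrt{x(1-x)}\,k_1\le0.27k_1$.

\section{Measuring the distribution}
\label{sec:measure}

At $x=\frac12$ the four nearest neighbors alone produce an Ising field of rms value $68$~mT. The rms random field is only about $40$~mT even at $B^\perp=1.2$~T, so it cannot be read from isolated resonances. We first show how to cancel the Ising field for each ion. We then calculate the signal of the whole crystal, and finally discuss the conditions for observing it.

\subsection{Reversal of the transverse field}
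\label{sec:reversal}

Let the superscripts $\pm$ refer to the fields $(\pm\bm B^\perp,B^z)$, and define the shift $\nu_i=\epsilon_i^+-\epsilon_i^-$. The parities of $\bm S$ and $\bm d$ give $u^\pm=u_e\pm u_o$, where
\begin{equation}
\begin{aligned}
u_e&=d^zV^{zz}S^z+\bm d^\perp\!\cdot V\bm S^\perp,\\
u_o&=\hat{\bm z}\cdot V\bm w,\qquad \bm w=d^z\bm S^\perp+S^z\bm d^\perp .
\end{aligned}
\label{eq:evenodd}
\end{equation}
Only $u_o$ contributes to $\nu_i$, and it has the same spatial form as $k=-\hat{\bm z}\cdot V\bm S^\perp/g_L\mu_B$. Whenever $\bm w$ is parallel to $\bm S^\perp$, we obtain for every ion
\begin{equation}
\nu_i=\gamma\,b_i,\qquad \gamma\,\bm S^\perp\equiv-2g_L\mu_B\bm w .
\label{eq:shift}
\end{equation}

The two vectors are parallel in the linear regime, because the fourfold symmetry of $H_{CF}$ makes the transverse susceptibilities $\chi_g$ and $\chi_e$ of the two states isotropic. With $d^z\simeq-2S^z$,
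\begin{equation}
\gamma\simeq2g_L\mu_BS^z\,(3-\chi_e/\chi_g).
\end{equation}
For $\epsilon_0\ll\Omega_0$ we have $\chi_e\simeq\chi_g$ and $\gamma\simeq18.5$~K/T. Beyond the linear regime $\bm w$ may deviate from the axis of $\bm S^\perp$ by an angle of order $(B^\perp)^2$. All our formulas then hold with $\bm m$ rotated by this angle. The factor $\gamma$ can be calibrated on the same sample: the magnetization gives $\bm S$, and the motion of the line center gives $g_L\mu_B\bm d=-\partial\epsilon_0/\partial\bm B$.

The cancellation is not limited to first order in $V$. Consider the diagonal elements of the effective Hamiltonian at any order of perturbation theory. Since $\mathcal R$ maps the product states at $\bm B^\perp$ onto those at $-\bm B^\perp$, Eq.~(\ref{eq:sym}) gives $\epsilon_i(-\bm B^\perp,\lambda)=\epsilon_i(\bm B^\perp,-\lambda)$. Therefore
\begin{equation}
\nu_i=\epsilon_i(\bm B^\perp,\lambda)-\epsilon_i(\bm B^\perp,-\lambda)
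\label{eq:allorders}
\end{equation}
contains only terms that are odd in both $\bm B^\perp$ and $\lambda$. In particular, the multi-spin interactions present at $\bm B^\perp=0$\cite{Chin,Dollberg} cancel exactly, although they can be larger than the shift itself. The corrections to Eq.~(\ref{eq:shift}) vanish with $B^\perp$, so its relative error does not grow at small fields. That error is governed by $\chi|V^{zx}|\simeq0.04$ and $(S^z)^2|V^{zz}|/\Omega_0\simeq0.03$ per nearest neighbor.

\subsection{Hole burning under field reversal}

The protocol has three steps. A weak pump of frequency $\omega$ is applied at $+\bm B^\perp$. The transverse field is reversed. The decrease of the absorption is then recorded at frequency $\omega-\nu$. The result is integrated over $\omega$ at fixed $\nu$, so that all ions in the dipolar broadened line are counted equally.

We assume that all ions have the same transition strength, and that an excitation stays on its ion until it is probed. We keep the part of the signal that is linear in the pump intensity. The pump and probe act on $N\ge2$ sites in the bulk, and as usual we identify the macroscopic signal with its disorder average.

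By Eq.~(\ref{eq:model}), the absorption after the reversal, including stimulated emission, is proportional to
\[
\sum_in_i(1-2\sigma_i)\,\delta\Bigl(\omega'-\epsilon_i^--\sum_{j\ne i}U_{ij}^-\sigma_j\Bigr).
\]
Exciting ion $j$ alone lowers it by
\begin{equation}
\begin{aligned}
&\Delta_j(\omega')=2\delta(\omega'-\epsilon_j^-)\\
&\quad+\sum_{i\ne j}n_i\left[\delta(\omega'-\epsilon_i^-)-\delta(\omega'-\epsilon_i^--U_{ij}^-)\right].
\end{aligned}
\label{eq:hole}
\end{equation}
The pump excites ion $j$ with probability proportional to $n_j\delta(\omega-\epsilon_j^+)$. The hole profile, normalized to unit area, is thus
\begin{equation}
L(\nu)=\frac1{2xN}\sum_j\overline{n_j\,\Delta_j(\epsilon_j^+-\nu)} .
\end{equation}
We now take its Fourier transform $G(t)=\int d\nu\,e^{i\nu t}L(\nu)$. This is also the amplitude of a stimulated echo with pulse separation $t$, when the field is reversed during the waiting time. Using Eq.~(\ref{eq:shift}) and the independence of $b_j$ and $n_j$, we find
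\begin{equation}
G(t)=\phi(\gamma t)+R(t),
\label{eq:main}
\end{equation}
where
\begin{equation}
R(t)=\frac{x}{2N}\sum_{i\ne j}\left(1-e^{-itU_{ij}^-}\right)K_{ij}(t).
\label{eq:R}
\end{equation}
Here $K_{ij}(t)$ is the average of $e^{it(\epsilon_j^+-\epsilon_i^-)}$ given $n_i=n_j=1$.

The first term of Eq.~(\ref{eq:main}) is the distribution we seek. The second comes from the neighbors that an excited ion detunes. It is of the same order in the pump intensity as the first, so a weaker pump does not remove it. What suppresses it is the disorder: the Ising field cancels between $\epsilon_j^+$ and $\epsilon_j^-$, but not between two different ions.

To state this precisely, write $u_e(\bm r)=\bm r\cdot\mathcal A\bm r/r^5$ with a symmetric matrix $\mathcal A$, and set $W=\|\mathcal A\|/a^3$ and $W'=D|\bm d|^2/a^3$. At small $B^\perp$ both energies are about $0.85$~K. In App.~\ref{app:background} we prove that within the model (\ref{eq:model}), for all $0<x<1$, all $t$, and any transverse field with $W>0$,
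\begin{equation}
|R(t)|\le C\,x\,W'|t|\,\ln N\;e^{-c_0x(1-x)(W|t|)^{3/4}} .
\label{eq:bound}
\end{equation}

The background thus decays on a time scale that stays finite as $B^\perp\to0$, whereas $\phi(\gamma t)$ evolves on the scale $1/\gamma k_1\propto1/B^\perp$. On the latter scale the error in $G(t)\simeq\phi(\gamma t)$ is at most of order $(B^\perp)^{-1}\exp[-\mathrm{const}\,(B^\perp)^{-3/4}]$, which is smaller than any power of the field.

In the frequency domain Eq.~(\ref{eq:main}) reads
\begin{equation}
L(\nu)=\frac1{|\gamma|}P\!\left(\frac\nu\gamma\right)+L_{bg}(\nu).
\label{eq:profile}
\end{equation}
The $p$th derivative of $L_{bg}$ is at most $\int dt\,|t|^p|R(t)|/2\pi$, which remains bounded as $B^\perp\to0$ for every $p\ge0$. The first term has width proportional to $B^\perp$ and height proportional to $1/B^\perp$. The hole is therefore an image of $P(b)$ on a baseline that becomes flat, and of negligible relative height, at small fields.

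\subsection{Experimental conditions}
\label{sec:conditions}

The two side peaks of the hole lie at $\pm\gamma k_1$, or about $17$~MHz per mT of transverse field. A field of $20$~mT places them at $\pm330$~MHz. For comparison, a single nearest neighbor moves the absorption line by $2(S^z)^2|V^{zz}|=0.63$~K, or $13$~GHz. At this field and $x=\frac12$, the first zero of $\phi(\gamma t)$ occurs at $t\simeq1.5$~ns, where $Wt\simeq170$.

The resolution is set by the width of the hole in the absence of reversal, due for example to fluorine nuclear spins. A line shape common to all ions multiplies $G(t)$ by a common factor. It can be measured by repeating the protocol without the reversal, in which case the first term of Eq.~(\ref{eq:main}) equals one. A small misalignment of the reversed field toward $z$ adds, to leading order, the same constant to all $\nu_i$. This multiplies the first term by a phase. Since $\phi\ge0$, the modulus $|G(t)|$ still determines the distribution.

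Two assumptions remain to be discussed. The first is equal transition strengths. At $\bm B^\perp=0$ a single ion conserves $J^z+I^z$ modulo $4$, and $|g\rangle$ and $|e\rangle$ differ in it by $2$. The $S_4$ site symmetry then allows an electric dipole transition polarized along $z$, whose strength is the same for all ions to leading order. This coupling should be used. The magnetic dipole amplitude is proportional to the local transverse field, and would weight the ions unequally. Our derivation applies equally to any other allowed transition with $\gamma\ne0$ and a long lived upper level.

The second assumption is that the excitation stays in place. The same selection rule gives $\langle e|\bm J|g\rangle=O(B^\perp)$. Transfer at first order in $V$ is therefore quadratic in $B^\perp$, while the shift is linear. At second order, transfer through $\Gamma_2$ has an amplitude of order $(\eta V)^2/2\Omega_0$.\cite{Chin,Dollberg} This is $1$~mK or less for nearest neighbors and falls as $r^{-6}$, while typical detunings at intermediate $x$ are hundreds of times larger.

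These estimates support the assumption, but they are not a calculation of the lifetime, which also involves phonons and hyperfine cross relaxation. The experiment can test it: after two successive reversals the hole should return to its original shape. We have also not evaluated the constants in Eq.~(\ref{eq:bound}). The bound requires smaller fields as $x$ approaches $0$ or $1$, where neighboring ions become degenerate. At extreme dilution the protocols of Ref.~\onlinecite{PS} remain the natural choice.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the random field in $\LHx$ can be separated from the random interaction without isolating pairs of ions. Reversing the transverse field shifts the transition of each ion in proportion to its own random field, and the dipolar broadening cancels by symmetry. A spectral hole then displays the full distribution of the random field, up to a background for which we have proved a bound at every $0<x<1$. This includes the concentrations at which the crystal is a ferromagnet or a spin glass, and fields of tens of mT suffice to give shifts of hundreds of MHz.

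To first order in the dipolar coupling, the measured function should be symmetric under $x\to1-x$ at equal induced moment, should decay with the rate given by Eq.~(\ref{eq:decay}), and should vanish at $x=\frac12$ at times fixed by the individual pair fields. The shift (\ref{eq:shift}) does not rely on independent site occupation, so large deviations from these predictions could also reveal clustering of the Ho ions. Extending the background bound to unpolarized frozen states, where spins and disorder are correlated, remains open.

\appendix

\section{Decay rate}
\label{app:decay}

By symmetry we may take $x<\frac12$ and $s>0$. From Eq.~(\ref{eq:phi}),
\begin{equation}
-\ln\phi(s)=\sum_{\bm r\ne0}F\bigl(sk(\bm r)\bigr),
\label{eq:sum}
\end{equation}
where $F(\theta)=-\ln|1-x+xe^{i\theta}|$ and the sum runs over all sites. With $\zeta=x/(1-x)<1$, expansion of the logarithm gives
\begin{equation}
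F(\theta)=\sum_{p\ge1}\frac{(-1)^{p+1}\zeta^p}{p}\,(1-\cos p\theta).
\end{equation}
Hence $|F|$ and $|F'|$ are both at most $F_0=2\zeta/(1-\zeta)=2x/(1-2x)$. Since $\int_0^\infty(1-\cos p\theta)\,d\theta/\theta^2=\pi p/2$, the integrated series converges absolutely, and
\begin{equation}
\int_0^\infty\frac{F(\theta)}{\theta^2}\,d\theta=\frac\pi2\,\frac{\zeta}{1+\zeta}=\frac{\pi x}{2}.
\end{equation}
This identity is the reason why the rate is exactly linear in $x$.

In polar coordinates, with the azimuth measured from $\bm m$, we have $k=\kappa Y/r^3$, where $Y=3\sin\vartheta\cos\vartheta\cos\varphi$ and $\int d\Omega\,|Y|=8$. Substituting $\theta=s\kappa|Y|/r^3$ gives
\begin{equation}
n_0\!\int\! d^3r\,F(sk)=\frac{n_0\kappa s}{3}\cdot8\cdot\frac{\pi x}{2}=\Gamma s .
\label{eq:integral}
\end{equation}

We compare Eqs.~(\ref{eq:sum}) and (\ref{eq:integral}) cell by cell, separately for each of the two sublattices. Let $r_0=M(a\kappa s)^{1/4}$, with $M$ fixed so that $Ma$ is twice the diameter of a primitive cell. For $\kappa s\ge a^3$ we have $r_0\ge Ma$. The cells whose sites lie within $r_0$, including the origin, contribute at most $CF_0(r_0/a)^3$ to either expression. On any other cell, the gradient of $F(sk)$ is at most $CF_0\kappa s/r^4$. The value at the site then differs from the cell average by at most $CF_0a\kappa s/r^4$. These differences sum to at most $CF_0\kappa s/(a^2r_0)$. Both errors are of order $F_0(\kappa s/a^3)^{3/4}$, which proves Eq.~(\ref{eq:decay}).

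\section{Bound on the background}
\label{app:background}

We show that, uniformly in the separation of the two ions,
\begin{equation}
|K_{ij}(t)|\le C\,e^{-c_0x(1-x)(W|t|)^{3/4}}.
\label{eq:K}
\end{equation}
Equation~(\ref{eq:bound}) then follows from Eq.~(\ref{eq:R}). Indeed, $|1-e^{-itU_{ij}^-}|\le2W'|t|(a/r_{ij})^3$, and the sum of $(a/r_{ij})^3$ over any $N$ sites $i\ne j$ is at most $C\ln N$.

Place ion $i$ at the origin and ion $j$ at $\bm R$. The occupation of another site $\bm r$ enters $\epsilon_j^+-\epsilon_i^-$ with the coefficient
\[
Q(\bm r)=u^+(\bm r-\bm R)-u^-(\bm r)=\alpha(\bm r)+\beta(\bm r),
\]
where
\begin{equation}
\begin{aligned}
\alpha(\bm r)&=u_e(\bm r-\bm R)-u_e(\bm r),\\
\beta(\bm r)&=u_o(\bm r-\bm R)+u_o(\bm r).
\end{aligned}
\end{equation}
The sites are independent, and $|1-x+xe^{i\theta}|^2=1-2x(1-x)(1-\cos\theta)$. Therefore
\begin{equation}
|K_{ij}|\le\exp\Bigl\{-x(1-x)\!\sum_{\bm r\ne0,\bm R}\![1-\cos tQ(\bm r)]\Bigr\}.
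\label{eq:K1}
\end{equation}

We first eliminate $\beta$. If $\bm r\in\mathcal L$, then $\bm R-\bm r$ is also a site, since $\mathcal L$ is the translation group of the crystal. Both $u_e$ and $u_o$ are even functions of position, so $Q(\bm R-\bm r)=-\alpha(\bm r)+\beta(\bm r)$. The terms of these two sites in Eq.~(\ref{eq:K1}) add up to
\[
2-2\cos t\alpha\,\cos t\beta\;\ge\;2-2|\cos t\alpha| .
\]
This is at least $1$ when $\pi/3\le|t\alpha|\le2\pi/3$. Let $\mathcal N$ be the number of points of $\mathcal L$, other than $0$ and $\bm R$, that satisfy this condition. Each site is used at most twice, once as $\bm r$ and once as $\bm R-\bm r$, so
\begin{equation}
|K_{ij}|\le e^{-x(1-x)\mathcal N/2}.
\label{eq:K2}
\end{equation}

It remains to bound $\mathcal N$ from below. Let $\hat{\mathcal A}=\mathcal A/\|\mathcal A\|$ and $q(\bm y)=\bm y\cdot\hat{\mathcal A}\bm y/y^5$. With the length $\ell=a(W|t|)^{1/3}$,
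\[
|t|\,\alpha(\bm r)=\ell^3\left[q(\bm r-\bm R)-q(\bm r)\right].
\]
We rescale by setting $f(\bm y)=|t|\,\alpha(\rho\bm y)$, and distinguish two cases. For $|\bm R|\le\ell$ we take $\rho=\ell^{3/4}|\bm R|^{1/4}$ and $\varepsilon=(|\bm R|/\ell)^{3/4}$, which gives
\begin{equation}
f(\bm y)=\bigl[q(\bm y-\varepsilon\hat{\bm R})-q(\bm y)\bigr]/\varepsilon .
\end{equation}
For $|\bm R|>\ell$ we take $\rho=\ell$ and $\varepsilon=\ell/|\bm R|$, which gives
\begin{equation}
f(\bm y)=q(\bm y-\hat{\bm R}/\varepsilon)-q(\bm y).
\end{equation}
In both cases $0<\varepsilon\le1$. We extend the two families to $\varepsilon=0$ by their limits, $-\hat{\bm R}\cdot\nabla q$ and $-q$ respectively. In each family the parameters $(\hat{\mathcal A},\hat{\bm R},\varepsilon)$ now range over a compact set. Away from the singular points, of which there are at most two, $f$ is jointly continuous in $\bm y$ and the parameters.

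Every such $f$ tends to zero at infinity and is unbounded near $\bm y=0$. Unboundedness is clear except for $\hat{\bm R}\cdot\nabla q$. That function is homogeneous of degree $-4$, so it is unbounded unless it vanishes identically. In that case $q$ would be constant along lines parallel to $\hat{\bm R}$. Since $q$ decays at infinity it would then be zero, which contradicts $\|\hat{\mathcal A}\|=1$.

Space with two points removed is connected, so each $f$ has a regular point at which $|f|=\pi/2$. By joint continuity, $\pi/3\le|f|\le2\pi/3$ holds on a ball around this point, for all parameters in some neighborhood. Finitely many such neighborhoods cover the two compact parameter sets. Hence there is a universal $\delta>0$ such that every $f$ satisfies these inequalities on some ball of radius $\delta$ that avoids the singular points.

In the original variables this ball has radius $\delta\rho$. Let $r_1$ be the nearest neighbor distance. For $\ell\ge r_1$ both cases give $\rho\ge\ell^{3/4}r_1^{1/4}$, that is,
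\[
\rho^3\ge a^{9/4}r_1^{3/4}\,(W|t|)^{3/4}.
\]
Once $W|t|$ exceeds a constant that depends only on the lattice, the ball contains a number of points of $\mathcal L$ proportional to its volume. Then $\mathcal N\ge2c_0(W|t|)^{3/4}$, and Eq.~(\ref{eq:K2}) gives Eq.~(\ref{eq:K}). For smaller $W|t|$, Eq.~(\ref{eq:K}) follows from $|K_{ij}|\le1$ by enlarging $C$. The same proof covers the control experiment without reversal, with $u_e$ replaced by $u^+$ and $u_o$ by zero.

\end{document}
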